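\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newcommand{\NP}{\mathsf{NP}}
\tikzstyle{vertex} = [circle, draw=black, fill=black, inner sep=0pt, minimum size=5pt]
\tikzstyle{edgelabel} = [circle, fill=white, text=black, inner sep=0pt, minimum size=10pt]

\begin{document}
\title{A Short Hardness Proof for\\ Popular Matchings in Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We are given $n$ vertices, each of which orders the other $n-1$ strictly by preference. A matching is {\em popular} if no other matching defeats it when the vertices vote between the two. Cseh and Kavitha proved that it is $\NP$-complete to decide whether a popular matching exists when $n$ is even. We give a much shorter proof of their theorem. It is a direct reduction from 3-SAT with two vertices per variable, six vertices per clause, and no auxiliary gadgets. Its correctness follows from counting votes and uses no structural theorem on popular matchings.
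\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $G=(V,E)$ be a graph on $n$ vertices in which every vertex has a strict preference list over its neighbors. This is a {\em roommates} instance, and we are interested in the case where $G$ is complete. A vertex compares two matchings by comparing its partners in them, and it regards being unmatched as worse than having any partner. We write $\phi(N,M)$ for the number of vertices that are strictly better off in the matching $N$ than in the matching~$M$.

\begin{definition}
A matching $N$ {\em defeats} a matching $M$ if $\phi(N,M)>\phi(M,N)$. A matching is {\em popular} if no matching defeats it.
\end{definition}

Some instances have no popular matching. An example is a triangle in which each vertex ranks the next one first. In a complete graph with $n$ odd, the popular matchings are exactly the stable matchings~\cite{CK21}, so Irving's algorithm~\cite{Irv85} decides whether one exists. Cseh and Kavitha showed that the even case is intractable. This paper gives a simpler proof of their result.

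\begin{theorem}[\cite{CK21}]
\label{thm:main}
Given a complete graph on an even number of vertices with strict preference lists, it is $\NP$-complete to decide whether it has a popular matching.
\end{theorem}

\subsection{Background and related work}
Popularity goes back to G\"ardenfors~\cite{Gar75}. Bir\'o, Irving, and Manlove~\cite{BIM10} showed how to test a given matching for popularity in polynomial time. Huang and Kavitha~\cite{HK13} characterized popular matchings by forbidden alternating paths and cycles.

For incomplete lists, the existence problem was proved $\NP$-complete independently by Faenza et al.~\cite{FKPZ19} and by Gupta et al.~\cite{GMSZ21}. Cseh et al.~\cite{CFKP22} later gave a shorter proof, which goes through a hard problem on stable matchings in bipartite graphs. Hardness for complete lists does not follow automatically, since appending the missing vertices to the lists can create a popular matching where there was none.

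The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in~\cite{CK21}. It reduces from 1-in-3 SAT, using gadgets on four levels and two global gadgets. A formula with $\kappa$ variables and $m$ clauses gives $4\kappa+76m+10$ vertices. Much of the work there goes into excluding edges between gadgets and into a case analysis of alternating paths across the levels.

\subsection{Techniques}
We reduce from 3-SAT and use $2\kappa+6m$ vertices. Two features of the construction keep the proof short.

First, {\em every vertex is the top choice of exactly one vertex}. As a result, a single exchange argument rules out all the edges that were added only to make the graph complete. Second, the clause gadget is {\em invariant under rotation}. It has three possible states, one for each literal, and only one of them has to be analyzed.

Several ingredients have precedents. Cseh and Kavitha~\cite{CK21} repeatedly use the fact that a vertex is always willing to move to its top choice. Two triangles with cyclic preferences occur in their $Z$-gadget and in the triple selector of~\cite{GMSZ21}, with different lists and in different roles. Two vertices that rank each other first were used to detect a conflict between gadgets by Kavitha~\cite{Kav18}, and again in~\cite{GMSZ21}. Lemma~\ref{lem:weight} is a form of the popularity test of~\cite{BIM10}. Our certificate of popularity is an elementary case of Edmonds' odd-set duality~\cite{Edm65}; dual certificates for popularity come from~\cite{KMN11}, and appear with odd sets in~\cite{Kav18}.

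The proof of Theorem~\ref{thm:main} relies on only two outside results: 3-SAT is $\NP$-complete~\cite{GJ79}, and a max-weight matching in a graph can be computed in polynomial time~\cite{Edm65}.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelims} sets up the vote counting and Section~\ref{sec:graph} gives the construction. Section~\ref{sec:edges} determines which edges a popular matching can use. Section~\ref{sec:states} turns a popular matching into a satisfying assignment, and Section~\ref{sec:converse} goes in the other direction.

\section{Preliminaries}
\label{sec:prelims}

To show that a matching $M$ is not popular, we will name a set $F$ of disjoint edges and {\em switch to $F$}. This means that we delete from $M$ every edge that shares a vertex with an edge of $F$, and then add~$F$. A vertex {\em gains} if it is better off after the switch and {\em loses} if it is worse off. Only the endpoints of the edges in $F$ and their former partners are affected. If $M$ is popular, then no switch has more gainers than losers.

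To show that a perfect matching $M$ is popular, we will use edge weights. Let $w_M(e)=1$ for $e\in M$. For $e\notin M$, let $w_M(e)\in\{0,1,2\}$ be the number of endpoints of $e$ that prefer the other endpoint to their partner in~$M$.

\begin{lemma}
\label{lem:weight}
A perfect matching $M$ is popular if and only if $w_M(N)\le n/2$ for every matching $N$.
\end{lemma}
\begin{proof}
By definition, $w_M(N)=\phi(N,M)+|M\cap N|$. Since $M$ is perfect and preferences are strict, exactly $2|M\cap N|$ vertices are indifferent between $M$ and $N$. So $n=\phi(N,M)+\phi(M,N)+2|M\cap N|$, and therefore $\phi(N,M)-\phi(M,N)=2w_M(N)-n$. \qed
\end{proof}

In a complete graph with $n$ even, a matching that is not perfect leaves two vertices unmatched, and adding the edge between them defeats it. So only perfect matchings can be popular, and by Lemma~\ref{lem:weight} each of them can be tested with one max-weight matching computation. Thus the problem in Theorem~\ref{thm:main} is in $\NP$.

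\section{The graph $G$}
\label{sec:graph}

Let $B$ be a 3-SAT formula with $\kappa$ variables and $m$ clauses, each having three literals. We may assume that no clause contains both a literal $\ell$ and its negation $\bar\ell$, since such a clause can be deleted.

Below we specify the {\em head} of each preference list. The dots after the head stand for all remaining vertices in an arbitrary order.

\medskip
\noindent{\bf Variable gadgets.} Each of the $2\kappa$ literals is a vertex, and it ranks its negation first:
\[ \ell \ : \ \bar\ell > \ldots \]

\noindent{\bf Clause gadgets.} Each clause $c=\ell_1\vee\ell_2\vee\ell_3$ has six vertices of its own, called $a_1,a_2,a_3,b_1,b_2,b_3$ (see Fig.~\ref{fig:clause}). With indices taken modulo~3, their lists are:
\[
\begin{array}{ll}
a_i \ : & a_{i+1} > a_{i-1} > b_i > \ldots\\[2pt]
b_i \ : & b_{i+1} > a_i > \ell_i > b_{i-1} > \ldots
\end{array}
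\]

This completes the construction. The graph $G$ is the complete graph on these $n=2\kappa+6m$ vertices. So $n$ is even, and the instance can be built in polynomial time.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8, transform shape]
\node[vertex, label=right:$a_1$] (a1) at (90:1.2) {};
\node[vertex, label=below:$a_2$] (a2) at (210:1.2) {};
\node[vertex, label=below:$a_3$] (a3) at (330:1.2) {};
\node[vertex, label=right:$b_1$] (b1) at (90:3.4) {};
\node[vertex, label=below:$b_2$] (b2) at (210:3.4) {};
\node[vertex, label=below:$b_3$] (b3) at (330:3.4) {};
\node[vertex, label=right:$\ell_1$] (l1) at (90:4.7) {};
\node[vertex, label=left:$\ell_2$] (l2) at (210:4.7) {};
\node[vertex, label=right:$\ell_3$] (l3) at (330:4.7) {};
\draw (a1) -- node[edgelabel, near start] {1} node[edgelabel, near end] {2} (a2);
\draw[line width=2pt] (a2) -- node[edgelabel, near start] {1} node[edgelabel, near end] {2} (a3);
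\draw (a3) -- node[edgelabel, near start] {1} node[edgelabel, near end] {2} (a1);
\draw (b1) -- node[edgelabel, near start] {1} node[edgelabel, near end] {4} (b2);
\draw[line width=2pt] (b2) -- node[edgelabel, near start] {1} node[edgelabel, near end] {4} (b3);
\draw (b3) -- node[edgelabel, near start] {1} node[edgelabel, near end] {4} (b1);
\draw[line width=2pt] (a1) -- node[edgelabel, near start] {3} node[edgelabel, pos=0.68] {2} (b1);
\draw (a2) -- node[edgelabel, near start] {3} node[edgelabel, pos=0.68] {2} (b2);
\draw (a3) -- node[edgelabel, near start] {3} node[edgelabel, pos=0.68] {2} (b3);
\draw[dashed] (b1) -- node[edgelabel, pos=0.35] {3} (l1);
\draw[dashed] (b2) -- node[edgelabel, pos=0.35] {3} (l2);
\draw[dashed] (b3) -- node[edgelabel, pos=0.35] {3} (l3);
\end{tikzpicture}
\caption{The gadget of the clause $\ell_1\vee\ell_2\vee\ell_3$. A number next to a vertex is the rank that this vertex gives to the edge. The thick edges form the state $T_3$.}
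\label{fig:clause}
\end{figure}

The three {\em states} of a clause gadget are the matchings
\[ T_i=\{(a_{i+1},b_{i+1}),\ (a_{i-1},a_i),\ (b_{i-1},b_i)\}, \qquad i=1,2,3. \]
If a matching contains $T_i$, we say that the clause {\em selects} the literal $\ell_i$. The heads of the lists are invariant under a cyclic shift of the indices within a clause. So it will be enough to consider
\[ T_3=\{(a_1,b_1),\ (a_2,a_3),\ (b_2,b_3)\}. \]

\section{Popular edges in $G$}
\label{sec:edges}

Call an edge {\em listed} if one of its endpoints is in the head of the other's list. The listed edges are the edges $(\ell,\bar\ell)$ and, for each clause, the edges drawn in Fig.~\ref{fig:clause}.

Every vertex $v$ is the top choice of exactly one vertex $\pi(v)$, namely
\[ \pi(\ell)=\bar\ell,\qquad \pi(a_i)=a_{i-1},\qquad \pi(b_i)=b_{i-1}. \]
The map $\pi$ is a permutation without fixed points, and $\pi(v)$ is always in the head of $v$'s list.

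\begin{lemma}
\label{lem:listed}
A popular matching $M$ in $G$ is perfect and has only listed edges.
\end{lemma}
\begin{proof}
If a vertex $v$ is unmatched, switch to $\{(v,\pi(v))\}$. Both $v$ and $\pi(v)$ gain, and only the former partner of $\pi(v)$ can lose. So $M$ is perfect.

Suppose $(u,v)\in M$ is not listed. Then $u$ prefers $\pi(u)$ to $v$, and $v$ prefers $\pi(v)$ to $u$. The vertices $u,v,\pi(u),\pi(v)$ are distinct, so we can switch to $\{(u,\pi(u)),(v,\pi(v))\}$. All four gain, since $\pi(u)$ and $\pi(v)$ move to their top choices. Only the former partners of $\pi(u)$ and $\pi(v)$ lose. This contradicts the popularity of~$M$. \qed
\end{proof}

\begin{lemma}
\label{lem:state}
A popular matching $M$ in $G$ consists of one state of each clause gadget and all the edges $(\ell,\bar\ell)$.
\end{lemma}
\begin{proof}
Fix a clause. By Lemma~\ref{lem:listed}, each $a_i$ is matched either inside the triangle $a_1a_2a_3$ or to $b_i$. The three vertices cannot all be matched inside the triangle, so by symmetry we may assume that $(a_1,b_1)\in M$.

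Suppose $(a_2,a_3)\notin M$. Then $(a_2,b_2)$ and $(a_3,b_3)$ are in $M$. Switch to $\{(a_2,a_3),(b_2,b_3)\}$. The vertices $a_2,a_3,b_2$ gain and only $b_3$ loses, a contradiction. So $(a_2,a_3)\in M$.

Suppose $(b_2,b_3)\notin M$. By Lemma~\ref{lem:listed}, $(b_2,\ell_2)$ and $(b_3,\ell_3)$ are in $M$. In particular $\ell_2\ne\ell_3$, and $\ell_2\neq\bar\ell_3$ by our assumption on $B$. Switch to
\[ \{(b_2,b_3),\ (\ell_2,\bar\ell_2),\ (\ell_3,\bar\ell_3)\}. \]
Five vertices gain: $b_2$ and the four literals. Only three lose: $b_3$ and the former partners of $\bar\ell_2$ and $\bar\ell_3$. This is again a contradiction, so $T_3\subseteq M$.

Thus every clause gadget is in one of its states. The only listed edge left for a literal $\ell$ is $(\ell,\bar\ell)$. \qed
\end{proof}

\section{From states to a truth assignment}
\label{sec:states}

By Lemma~\ref{lem:state}, every clause selects one of its literals in a popular matching. We now show that these selections are consistent.

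\begin{lemma}
\label{lem:consistent}
In a popular matching $M$, no two clauses select opposite literals.
\end{lemma}
\begin{proof}
Suppose one clause selects $\ell$ and another selects $\bar\ell$. Shift the indices in each of them so that its state is $T_3$. In both gadgets simultaneously, switch to
\[ \{(a_1,a_3),\ (b_1,b_2),\ (b_3,\ell_3)\}, \]
where $\ell_3$ is $\ell$ for the first clause and $\bar\ell$ for the second. In each gadget four vertices gain:
\begin{itemize}
\item $a_3$ and $b_1$ move to their top choices;
\item $a_1$ moves from $b_1$ to $a_3$, and $b_3$ moves from $b_2$ to $\ell_3$.
\end{itemize}
The other two vertices, $a_2$ and $b_2$, lose. Since $(\ell,\bar\ell)\in M$, the only other affected vertices are $\ell$ and $\bar\ell$, and they lose. So eight vertices gain and six lose, which contradicts the popularity of~$M$. \qed
\end{proof}

Hence some truth assignment makes all selected literals true, and this assignment satisfies every clause. We have proved the following.

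\begin{theorem}
\label{thm:sound}
The formula $B$ is satisfiable whenever $G$ has a popular matching.
\end{theorem}

\section{The converse}
\label{sec:converse}

Fix a truth assignment that satisfies $B$, and shift the indices in each clause so that $\ell_3$ is true. Let $M$ be the perfect matching formed by all the edges $(\ell,\bar\ell)$ and the state $T_3$ of every clause gadget.

\subsection{The popularity of $M$}

Let $\delta(v)$ be the set of edges incident to $v$. Form a family $\mathcal{F}$ of edge sets by taking:
\begin{itemize}
\item for each true literal $\ell$, the star $\delta(\ell)$;
\item for each clause, the stars $\delta(a_1)$ and $\delta(a_3)$, and the three edges of the triangle $b_1b_2b_3$ as one set.
\end{itemize}
This family has $\kappa+3m=n/2$ members. Each is a star or a triangle, so it contains at most one edge of any matching.

\begin{lemma}
\label{lem:cover}
Every edge $e$ of $G$ belongs to at least $w_M(e)$ members of $\mathcal{F}$.
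\end{lemma}
\begin{proof}
Every literal is matched to its top choice. For the vertices of a clause gadget, the lists give:
\[
\begin{array}{l|c|c|c|c|c|c}
\text{vertex} & a_1 & a_2 & a_3 & b_1 & b_2 & b_3\\ \hline
\text{partner in } M & b_1 & a_3 & a_2 & a_1 & b_3 & b_2\\ \hline
\text{preferred to the partner}\ & \ a_2,a_3\ & \ \text{none}\ & \ a_1\ & \ b_2\ & \ \text{none}\ & \ b_1,a_3,\ell_3
\end{array}
\]
So the only edges of weight~2 are the edges $(a_1,a_3)$, and each of these lies in both $\delta(a_1)$ and $\delta(a_3)$. The edges of weight~1 are the following:
\begin{itemize}
\item $(a_1,a_2)$ and $(a_1,b_1)$, which lie in $\delta(a_1)$;
\item $(a_3,a_2)$ and $(a_3,b_3)$, which lie in $\delta(a_3)$;
\item the three edges of the triangle $b_1b_2b_3$;
\item $(b_3,\ell_3)$ and $(\ell,\bar\ell)$, each of which lies in the star of a true literal.
\end{itemize}
All other edges have weight~0. \qed
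\end{proof}

For any matching $N$ in $G$, Lemma~\ref{lem:cover} gives
\[ w_M(N)\ \le\ \sum_{S\in\mathcal{F}}|N\cap S|\ \le\ |\mathcal{F}|\ =\ n/2. \]
So $M$ is popular by Lemma~\ref{lem:weight}, and we have the second half of the reduction.

\begin{theorem}
\label{thm:complete}
The graph $G$ has a popular matching whenever $B$ is satisfiable.
\end{theorem}

Theorems~\ref{thm:sound} and~\ref{thm:complete} establish $\NP$-hardness, and membership in $\NP$ was shown in Section~\ref{sec:prelims}. This proves Theorem~\ref{thm:main}.

\begin{remark}
The matching $M$ above and all our switches use only listed edges. So the reduction remains correct if any set of unlisted edges is deleted from $G$. In particular, it also proves hardness for incomplete lists, even with maximum degree~4. Indeed, 3-SAT is $\NP$-complete when every clause has three distinct variables and every variable occurs in at most four clauses~\cite{Tov84}. After repeatedly deleting clauses that contain a literal whose negation does not occur, every literal occurs at most three times. Every vertex is then incident to at most four listed edges.
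\end{remark}

\end{document}
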